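\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[A cuspidality criterion for $\GL(2)\times\GL(n)$]{A Cuspidality Criterion for the Functorial Product on ${\bf GL(2)\times GL(4)}$, with extensions to ${\bf GL(2)\times GL(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
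\maketitle

\section{Introduction}

This paper grew out of the theorem of D.~Ramakrishnan and S.~Wang (\cite{RW}) which decides when the Kim--Shahidi product $\pi\boxtimes\tau$ of cusp forms on $\GL(3)$ and $\GL(2)$ is cuspidal. Their list of exceptions, like the one for $\GL(2)\times\GL(2)$ (\cite{Ra2000}, \cite{PR}), can be read as an instance of a rule which makes sense for $\pi$ on any $\GL(n)$: \emph{the product fails to be cuspidal exactly when $\pi$ has a symmetric power of $\tau$ as a tensor factor, or is induced from a field over which $\tau$ splits.} Criteria have since been found for other transfers, such as the exterior square of $\GL(4)$ (\cite{AR}) and the adjoint of $\GL(3)$ (\cite{Ga}), but we know of none for $\GL(2)\times\GL(n)$ with $n\geq4$. Meanwhile G.~Chenevier and W.T.~Gan (\cite{CG}) have constructed $\pi\boxtimes\tau$ on $\GL(8)$ for $\pi$ of symplectic type on $\GL(4)$.

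Our main result (Theorem A) is that the rule holds for $n=4$, over every number field and with no hypothesis on $\pi$ or $\tau$. It determines in particular when the Chenevier--Gan product is cuspidal. One of the exceptions has no counterpart in lower rank. For $n\le 3$ the product can break into two cusp forms of equal degree only when $\tau$ is dihedral, whereas for $n=4$ this also happens for tetrahedral $\tau$.

The hard step is to exclude a decomposition $\pi\boxtimes\tau=\sigma_1\boxplus\sigma_2$ of type $(4,4)$ when $\tau$ is not of solvable type (section 5). We begin by adapting an idea of \cite{RW}, with the exterior fourth power, of degree $70$, in place of their exterior cube. This yields no contradiction here. It shows only that $\pi$ becomes essentially selfdual after a solvable base change. We then prove that if $\pi$ is not orthogonal, the $\sigma_i$ must be. Orthogonal forms lead to triple products on $\GL(2)$, whose Rankin--Selberg squares can be analyzed at $s=1$ without knowing their automorphy. This disposes of orthogonal $\pi$. In the remaining case it produces an Euler product which vanishes at $s=1$ although its logarithm has non-negative coefficients.

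We will also treat arbitrary $n$. Over function fields we prove the rule in full (Theorem C). Over number fields our result for $n\geq5$ (Theorem B) is \emph{conditional}: it assumes that products with $\tau$ exist in degrees up to $n$, it leaves out polyhedral $\tau$, and for even $n$ it needs one further hypothesis, which we have not been able to remove. The existence of $\pi\boxtimes\tau$ in the cuspidal case is not addressed in this paper.

Moving a factor across a triple product $L$-function, as we do in section 4, is a familiar device (\cite{KSh1}, \cite{Wa}, \cite{RW}, \cite{PRg}). Ramakrishnan (\cite{Ra2009}) used it, under functoriality, to study the cuspidality of symmetric powers; see \cite{LN} for that question over function fields. Our way of counting degrees is modelled on the McKay graphs (\cite{Mc}). The quartic induction recalled in the Appendix is due to K.~Martin (\cite{Ma}) and J.~Wang (\cite{JWa}).

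\section{The Cuspidality Criterion}

A \emph{cusp form of degree $n$} over a global field $F$ is a unitary cuspidal automorphic representation $\sigma$ of $\GL_n(\A_F)$, with central character $\omega_\sigma$. A \emph{character} is a cusp form of degree $1$. Unless we say otherwise, identities involving $\boxtimes$, $\sym^k$, $\Lambda^k$ or the induction $I_L^F$ are identities of Satake parameters at almost all places. We call $\pi\boxtimes\tau$ \emph{automorphic} if in this sense it is an isobaric sum of cusp forms. If their degrees are $n_1,\dots,n_t$ with $t\geq2$, we call it \emph{Eisensteinian of type} $(n_1,\dots,n_t)$.

For cusp forms $\tau,\pi$ of degrees $2,n$, consider the following conditions.

\medskip

(a) $\pi=U\boxtimes\sym^k(\tau)$ for some $k\geq1$ and some cusp form $U$ of degree $n/(k+1)$.

\smallskip

(b) $\tau$ is attached to a two-dimensional representation $r$ of the Weil group $W_F$, and there is a finite separable extension $L/F$ such that $r|_{W_L}$ is reducible and $\pi=I_L^F(U)$ for a cusp form $U$ over $L$ of degree $n/[L:F]$.

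\begin{main}\label{A}
Let $\tau,\pi$ be cusp forms on $\GL(2)$, $\GL(4)$ over a number field $F$. Then $\pi\boxtimes\tau$ is Eisensteinian if and only if \textnormal{(a)} or \textnormal{(b)} holds. If neither holds, every automorphic representation of $\GL_8(\A_F)$ with the Satake parameters of $\pi\boxtimes\tau$ at almost all places is cuspidal.

Suppose that $\tau$ is not dihedral. Then in case \textnormal{(a)} the type is $(2,6)$, $(3,5)$ or $(2,3,3)$. In case \textnormal{(b)}, $\tau$ is tetrahedral and the type is $(4,4)$.
\end{main}

\emph{Remark:} For $n=4$, condition (a) says that $\pi$ is a twist of $\sym^3(\tau)$, or is the product of $\tau$ with a cusp form on $\GL(2)$. We will see that (b) comes down to the following. Either $\pi$ and $\tau$ are induced from a common quadratic extension; or the projective image $\Gal(M/F)$ of $r$ is dihedral of order $8$ or is $A_4$, and $\pi$ is induced from a character of a non-normal quartic subextension of $M/F$. By Lemma \ref{quartic}, the last case occurs for every tetrahedral $\tau$.

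\begin{corollary}
Let $\pi$ be a cusp form of symplectic type on $\GL(4)$. The transfer of $(\tau,\pi)$ to $\GL(8)$ constructed in \cite{CG} is cuspidal if and only if neither \textnormal{(a)} nor \textnormal{(b)} holds.
\end{corollary}

\begin{main}\label{B}
Let $\tau,\pi$ be cusp forms on $\GL(2)$, $\GL(n)$ over a number field. Assume that $\sigma\boxtimes\tau$ is automorphic, compatibly with the local Langlands correspondence at all finite places, for every cusp form $\sigma$ of degree at most $n$. Assume also one of the following:

\textnormal{(i)} some local component of $\tau$ is a twist of the Steinberg representation;

\textnormal{(ii)} every $\sym^k(\tau)$ is a cusp form, and $n$ is odd;

\textnormal{(iii)} every $\sym^k(\tau)$ is a cusp form, and either $\pi$ is tempered at almost all places or $\pi\boxtimes\pi^\vee$ is automorphic.

Then $\pi\boxtimes\tau$ is Eisensteinian if and only if \textnormal{(a)} holds.
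\end{main}

\emph{Remark:} All the $\sym^k(\tau)$ are cusp forms when $\tau$ comes from a non-CM Hilbert modular form of regular weight (\cite{NT}). For prime $n$, the theorem leaves the twists of $\sym^{n-1}(\tau)$ as the only exceptions.

\begin{main}\label{C}
Let $\tau,\pi$ be cusp forms on $\GL(2)$, $\GL(n)$ over a global function field, with $n$ arbitrary. Then $\pi\boxtimes\tau$ is cuspidal if and only if neither \textnormal{(a)} nor \textnormal{(b)} holds, $r$ being the $\ell$-adic representation attached to $\tau$.
\end{main}

Theorem A occupies sections 4 through 6, and Theorems B and C are proved in sections 7 and 8. Until section 8, $F$ is a number field.

\section{Preliminaries on $L$-functions and transfers}

By a \emph{family} we mean a collection $x=(x_v)$ of elements of the group ring $\Z[\C^\times]$, indexed by almost all finite places. Families which agree at almost all places are identified. They form a commutative ring, with an involution $x\mapsto x^\vee$ induced by $z\mapsto z^{-1}$. We identify a cusp form with its family of Satake parameters, and from now on \emph{we write $\boxplus$ as addition and $\boxtimes$ as multiplication}. A family is \emph{automorphic} if it is a sum of cusp forms, which we call its \emph{summands}. Base change $x\mapsto x_L$ and induction $I_L^F$ are defined on families for any finite $L/F$. One has $I_L^F(y)x=I_L^F(yx_L)$, and induction preserves the partial Euler product $L^S(s,\cdot)$.

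Let $\RR$ be the additive group generated by the products $\sigma\sigma'$ of two cusp forms. We recall the following from \cite{JS}, \cite{JPSS} and \cite{Sh}. For $x\in\RR$, the series for $\log L^S(s,x)$ converges absolutely in ${\rm Re}(s)>1$, and $L^S(s,x)$ continues meromorphically. The integer
\[
m(x)=-{\rm ord}_{s=1}L^S(s,x)
\]
is independent of the large finite set $S$. Put $\ip xy=m(xy^\vee)$ whenever $xy^\vee\in\RR$. Then \emph{the cusp forms are orthonormal}. In particular they are linearly independent, and an automorphic $x$ is cuspidal if and only if $\ip xx=1$. We also put
\[
N(x)=\sum_\chi m(x\chi),
\]
a finite sum over the characters of $F$. It is additive and is unchanged by twisting $x$. For a cusp form $\sigma$, the number of self-twists (the trivial one included) is $N(\sigma\sigma^\vee)$.

\begin{lemma}\label{pos}
If $x$ and $xx^\vee$ lie in $\RR$, then $\ip xx\geq0$.
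\end{lemma}

\begin{proof}
Let $p_j:\Z[\C^\times]\to\C$ be the ring homomorphism given by $z\mapsto z^j$. By unitarity $p_j(x_v^\vee)=\overline{p_j(x_v)}$. So for real $s>1$,
\[
\log L^S(s,xx^\vee)=\sum_{v\notin S}\sum_{j\geq1}\frac{|p_j(x_v)|^2}{j\,q_v^{js}}\geq0,
\]
and there can be no zero at $s=1$.
\end{proof}

A unitary representation $\rho$ of $W_F$ also defines a family. By Brauer induction and Hecke's theory, $-{\rm ord}_{s=1}L^S(s,\rho)$ is the multiplicity of the trivial representation in $\rho$ (see \cite{Ta}). Thus $\rho$ is determined by its family, and if that family is automorphic, it is cuspidal exactly when $\rho$ is irreducible.

For a cusp form $\xi$ of degree $2$, let $\Ad(\xi)=\omega_\xi^{-1}\sym^2(\xi)$ and $A^4(\xi)=\omega_\xi^{-2}\sym^4(\xi)$. For the form $\tau$ we abbreviate
\[
\omega=\omega_\tau,\qquad A=\Ad(\tau),\qquad B=A^4(\tau).
\]
Then $\tau^\vee=\omega^{-1}\tau$, $\tau\tau^\vee=1+A$ and $A^2=1+A+B$. If $\sigma,\sigma'$ are cusp forms with $\tau\sigma$ and $\tau\sigma'$ automorphic, the equality $\ip{\tau\sigma}{\sigma'}=\ip{\omega\sigma}{\tau\sigma'}$ gives
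\begin{equation}\label{rec}
\sigma'\text{ is a summand of }\tau\sigma\iff\omega\sigma\text{ is a summand of }\tau\sigma'.
\end{equation}

Here are the known results on transfers which we need.

\begin{theorem}\label{known}
\textnormal{(i) (\cite{GJ}, \cite{Ra2000}, \cite{KSh1}, \cite{K})} Let $\xi$ be a cusp form of degree $2$ and $x$ an automorphic family. Then $\sym^k(\xi)$ is automorphic for $k\leq4$, $\xi x$ is automorphic if $\deg x\leq3$, and $\Lambda^2x$ is automorphic if $\deg x\leq4$.

\textnormal{(ii) (\cite{GJ}; \cite{Ra2000}, Theorem 4.1.2; \cite{KSh2}, section 3.3)} $\Ad(\xi)$ determines $\xi$ up to twist, and is cuspidal if and only if $\xi$ is not dihedral. $A^4(\xi)$ fails to be cuspidal if and only if $\xi$ is attached to a representation of $W_F$ which is dihedral (induced from a quadratic extension), tetrahedral or octahedral (of projective image $A_4$ or $S_4$).

\textnormal{(iii) (\cite{AC}, chapter 3)} Let $K/F$ be cyclic of prime degree $p$, cut out by $\delta$. Base change and induction for $K/F$ preserve automorphy. A cusp form $\sigma$ has cuspidal base change unless $\sigma\delta=\sigma$. In that case $\sigma=I_K^F(U)$ for a cusp form $U$ with $p$ distinct conjugates, whose sum is $\sigma_K$. Every Galois invariant cusp form over $K$ is the base change of a cusp form, unique up to twisting by a power of $\delta$.

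\textnormal{(iv) (\cite{AR}, Theorem 1.1 and section 3)} Let $\sigma$ be a cusp form of degree $4$ with no non-trivial self-twist. If $\Lambda^2\sigma$ is not cuspidal, then $\sigma$ is essentially selfdual. If $\sigma$ is essentially selfdual, then either $\Lambda^2\sigma$ contains a character, or $\sigma_K=\xi_1\xi_2$ for cusp forms $\xi_1,\xi_2$ of degree $2$ over a field $K$ with $[K:F]\leq2$.
\end{theorem}

The first alternative in (iv) covers the transfers from ${\rm GSp}(4)$, and the second the tensor products and Asai transfers.

We say that $\xi$ is of \emph{general type} if $A^4(\xi)$ is cuspidal. A \emph{tower} is an extension obtained by finitely many successive cyclic extensions of prime degree. By (ii), a form which is not of general type ceases to be cuspidal over some tower.

\begin{lemma}\label{gl2}
Let $\tau,\xi,\eta$ be cusp forms of degree $2$, with $\tau$ not dihedral.

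\textnormal{(i)} If $\Ad(\xi)$ is a twist of $A$, then $\xi$ is a twist of $\tau$.

\textnormal{(ii)} $\xi\tau$ is cuspidal unless $\xi$ is a twist of $\tau$, in which case it contains a character.

\textnormal{(iii)} If $\eta\xi^\vee$ contains a twist of $A$, then $\xi$ is a twist of $\tau$.

\textnormal{(iv)} $\tau$ stays cuspidal and non-dihedral over any quadratic extension. If it is of general type, it stays so over any tower.
\end{lemma}

\begin{proof}
If $\Ad(\xi)=\chi A$, then determinants give $\chi^3=1$ and selfduality gives $\chi^2A=A$. Hence $\chi A=A$, and (i) follows. Part (ii) follows from $\ip{\xi\tau}{\xi\tau}=1+\ip{\Ad(\xi)}A$. In (iii), the remaining summand of $\eta\xi^\vee$ is a character $\chi$. So $\eta=\xi\chi$ and $\eta\xi^\vee=\chi+\chi\Ad(\xi)$, and (i) applies.

The first assertion of (iv) holds because neither $\tau$ nor $A$ has a quadratic self-twist. Let $B$ be cuspidal and $K/F$ cyclic of prime degree. As $N(A^2)=1$, the form $A$ has no non-trivial self-twist, and $\tau_K$, $A_K$ are cuspidal. If $B_K$ were not cuspidal, it would be a sum of five characters, and $A_K$ would have six self-twists. But these form a group killed by $3$.
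\end{proof}

\section{Proof of Theorem A, Part \#1}

Summands of unequal degree can be handled for all $n$ at once.

\begin{proposition}\label{descent}
Let $\pi$ be a cusp form of degree $n$. Suppose that $\tau z$ is automorphic for every cusp form $z$ of degree less than $n$, and that $\pi\tau$ is automorphic with a summand $\sigma$ of degree $n-g<n$. Then \textnormal{(a)} holds, with $\deg U=g$.
\end{proposition}

\begin{proof}
Put $x_0=\pi$, $x_1=\sigma$ and $x_{j+1}=\tau x_j-\omega x_{j-1}$, so that $\deg x_j=n-jg$. Suppose that $x_{j-1},x_j$ are cusp forms and that $x_j$ is a summand of $\tau x_{j-1}$, as is the case for $j=1$. By \eqref{rec}, $x_{j+1}$ is automorphic or zero. If $z$ is a summand of it, then $\tau z$ contains $\omega x_j$, again by \eqref{rec}, and so $2\deg z\geq\deg x_j$. Since $\deg x_{j+1}<\deg x_j$, there is room for at most one summand. Thus $x_{j+1}$ is zero or a cuspidal summand of $\tau x_j$.

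The degrees decrease, so for some $k\geq1$ we have $x_{k+1}=0$, with $x_k$ cuspidal of degree $g$. Read backwards, the recursion is the Clebsch--Gordan rule $x_{j-1}=\tau^\vee x_j-\omega^{-1}x_{j+1}$. It gives
\[
\pi=x_k\,\sym^k(\tau^\vee)=\omega^{-k}x_k\,\sym^k(\tau).\qedhere
\]
\end{proof}

Call the pair $(\pi,\tau)$ \emph{balanced} if
\begin{equation}\label{bal}
\Pi:=\pi\tau=\sigma_1+\sigma_2
\end{equation}
with $\sigma_1,\sigma_2$ cusp forms of degree $n$. From here to the end of section 6 we take $n=4$. The first hypothesis of the proposition is then known. So \emph{if $\pi\tau$ is Eisensteinian, either \textnormal{(a)} holds or the pair is balanced}. Moreover $\pi\tau$ never contains a character, since $g$ must divide $4$.

The next two lemmas allow us to change the ground field.

\begin{lemma}\label{halves}
Let $\tau$ be non-dihedral and $\pi$ a cusp form of degree $4$. If $\pi\tau=x+y$ with $x,y$ automorphic of degree $4$, then $x$ and $y$ are cuspidal.
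\end{lemma}

\begin{proof}
If not, $\pi\tau$ has a summand of degree $2$, and $\pi=\xi\tau$ by Proposition \ref{descent}. As $\pi$ is cuspidal, $\xi$ is not a twist of $\tau$. Now $\pi\tau=\omega\xi+\omega\xi A$. One of $x,y$ contains $\omega\xi$, and removing it leaves a summand $\eta$ of $\omega\xi A$, necessarily of degree $2$. Then $\eta\xi^\vee$ contains $\omega A$, against Lemma \ref{gl2}(iii).
\end{proof}

\begin{lemma}\label{persist}
Let $(\pi,\tau)$ be balanced, and let $K/F$ be cyclic of prime degree with $\tau_K$ cuspidal and non-dihedral. Then $\pi_K$, $\sigma_{1,K}$, $\sigma_{2,K}$ are cuspidal, so that $(\pi_K,\tau_K)$ is balanced.

Consequently, if $(\pi,\tau)$ is balanced and $\tau$ is not dihedral, none of $\pi,\sigma_1,\sigma_2$ has a non-trivial self-twist.
\end{lemma}

\begin{proof}
By Lemma \ref{halves} it is enough to show that $\pi_K$ is cuspidal. Otherwise $K/F$ is quadratic, with automorphism $\theta$, and $\pi_K=\xi+\xi^\theta$ with $\xi\neq\xi^\theta$. The family
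\[
\xi\tau_K+\xi^\theta\tau_K=\sigma_{1,K}+\sigma_{2,K}
\]
contains no character. By Lemma \ref{gl2}(ii), $\xi$ is not a twist of $\tau_K$, and both terms on the left are cuspidal. So $\xi\tau_K$ is one of the $\sigma_{i,K}$, and is fixed by $\theta$. Hence
\[
1=\ip{\xi^\theta\tau_K}{\xi\tau_K}=\ip{\xi^\theta\xi^\vee}{1+A_K}=\ip{\xi^\theta\xi^\vee}{A_K},
\]
which contradicts Lemma \ref{gl2}(iii).

A non-trivial self-twist in degree $4$ has a power of order $2$. So the last assertion follows from the first and Lemma \ref{gl2}(iv).
\end{proof}

\section{Proof of Theorem A, Part \#2}

The object of this section is the following.

\begin{proposition}\label{general}
There is no balanced pair $(\pi,\tau)$ with $\deg\pi=4$ and $\tau$ of general type.
\end{proposition}

If $\tau_v=\{\alpha,\beta\}$ and $x_v$ is a multiset, then
\[
\Lambda^k(x_v\tau_v)=\sum_{i+j=k}\alpha^i\beta^j\,\Lambda^ix_v\,\Lambda^jx_v
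\]
in $\Z[\C^\times]$. In that ring $\alpha^2+\beta^2$ is the component at $v$ of $\omega(A-1)=\omega(\tau\tau^\vee-2)$, and $\alpha^4+\beta^4$ is that of $\omega^2(B-A)$. Using $\Lambda^3\pi=\omega_\pi\pi^\vee$, we obtain
\begin{align}
\Lambda^2(x\tau)&=\omega\bigl(x^2+(A-1)\Lambda^2x\bigr),\label{L2}\\
\Lambda^4\Pi&=\omega^2\omega_\pi\bigl(B-A+\Pi\Pi^\vee-2\pi\pi^\vee\bigr)+\omega^2(\Lambda^2\pi)^2.\label{L4}
\end{align}

The following lemma does not require the triple product to be automorphic.

\begin{lemma}\label{triple}
Let $\tau,\xi_1,\xi_2$ be cusp forms of degree $2$ and of general type, no two of them twists of each other. Put $x=\tau\xi_1\xi_2$. Then $xx^\vee\in\RR$ and $\ip xx=1$.
\end{lemma}

\begin{proof}
Put $A_i=\Ad(\xi_i)$ and $B_i=A^4(\xi_i)$. The automorphic family $\tau A_i$ is cuspidal (cf.\ \cite{Wa}), because
\[
\ip{\tau A_i}{\tau A_i}=\ip{1+A}{1+A_i+B_i}=1.
\]
We have $xx^\vee=(\tau+\tau A_1)(\tau+\tau A_2)^\vee\in\RR$. So $\ip xx=1$ unless $\tau A_1=\tau A_2$. Since $\Lambda^2A_i=A_i$, formula \eqref{L2} gives
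\[
B_i-A_i=\omega^{-1}\Lambda^2(\tau A_i)-\tau^\vee\cdot\tau A_i-1.
\]
Thus $\tau A_1=\tau A_2$ would imply $B_1+A_2=B_2+A_1$. Comparing the summands of degree $3$ we would get $A_1=A_2$, contrary to the hypothesis.
\end{proof}

Suppose now that \eqref{bal} holds with $\tau$ of general type. By Lemmas \ref{gl2}(iv) and \ref{persist} the same is true over every tower, and there $\pi,\sigma_1,\sigma_2$ remain cuspidal and without non-trivial self-twists. We may therefore replace $F$ by a tower whenever we wish.

\begin{lemma}\label{orth}
Let $\sigma$ be one of $\pi,\sigma_1,\sigma_2$, and suppose that $\sigma=\xi_1\xi_2$ with $\xi_1,\xi_2$ cusp forms of degree $2$. Then neither $\xi_i$ is a twist of $\tau$, and $\ip{\sigma\tau}{\sigma\tau}=1$.
\end{lemma}

\begin{proof}
As $\sigma$ is cuspidal over every tower, $\xi_1$ and $\xi_2$ are of general type and are not twists of each other. If one were a twist of $\tau$, we could write $\sigma=\xi\tau$. Then $\sigma\tau=\omega\xi+\omega\xi A$ would be automorphic with a summand of degree $2$. It would also have a summand of degree $4$: this is $\sigma_1$ if $\sigma=\pi$, and $\omega\pi$ otherwise, by \eqref{rec}. Lemma \ref{halves}, applied to $\sigma$, forbids this. So Lemma \ref{triple} applies.
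\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
\emph{Step 1: Over a suitable tower, $\pi$ is essentially selfdual and $\Lambda^2\pi$ contains a character.}

From \eqref{bal} we have
\[
\Lambda^4\Pi=\omega_{\sigma_1}+\omega_{\sigma_2}+\omega_{\sigma_1}\sigma_1^\vee\sigma_2+\omega_{\sigma_2}\sigma_1\sigma_2^\vee+\Lambda^2\sigma_1\,\Lambda^2\sigma_2.
\]
Every term here and in \eqref{L4} lies in $\RR$. Put $c=N(\sigma_1\sigma_2^\vee)=N(\sigma_1^\vee\sigma_2)$. Then $N(\Pi\Pi^\vee)=2+2c$, while $N(\pi\pi^\vee)=1$ and $N(A)=N(B)=0$. The two expressions for $\Lambda^4\Pi$ give
\[
2c+N\bigl((\Lambda^2\pi)^2\bigr)=2+2c+N(\Lambda^2\sigma_1\,\Lambda^2\sigma_2).
\]
Hence $N((\Lambda^2\pi)^2)\geq2$. If $\Lambda^2\pi$ is cuspidal, it must therefore have a non-trivial self-twist, and so one of prime order. After a base change we may assume that $\Lambda^2\pi$ is not cuspidal.

By Theorem \ref{known}(iv), $\pi$ is essentially selfdual. It cannot become a product $\xi_1\xi_2$ over a tower, by Lemma \ref{orth}, because $\ip\Pi\Pi\geq2$. So
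\[
\Lambda^2\pi=\nu+\varphi,
\]
with $\nu$ a character and $\varphi$ automorphic of degree $5$. These conclusions persist over any further tower, and hence so do those of Steps 2 and 3.

\medskip

\emph{Step 2: $\varphi$ is cuspidal.}

Otherwise $\varphi$ has a summand of degree $1$ or $2$, and $\Lambda^2\pi=x+y$ with $x,y$ automorphic of degrees $2,4$. Since $\Lambda^2x$ is a character,
\[
N(\Lambda^2\Lambda^2\pi)=N(\Lambda^2x)+N(xy)+N(\Lambda^2y)\geq1.
\]
But $\Lambda^2\Lambda^2\pi=\omega_\pi(\pi\pi^\vee-1)$, on which $N$ vanishes.

\medskip

\emph{Step 3: Both $\sigma_i$ are essentially selfdual, and neither $\Lambda^2\sigma_i$ contains a character.}

By \eqref{L2},
\begin{equation}\label{key}
\Lambda^2\sigma_1+\Lambda^2\sigma_2+\sigma_1\sigma_2=\omega\bigl(\pi^2+(A-1)(\nu+\varphi)\bigr).
\end{equation}
We have $N(\pi^2)=1$, and $N((A-1)(\nu+\varphi))=-1$ by Step 2. So $N$ vanishes on the right side. Each of the three terms $x$ on the left has $m(x\chi)\geq0$ for all $\chi$. Hence all these integers are zero. In particular $\Lambda^2\sigma_i$ contains no character, and $\sigma_2$ is not a twist of $\sigma_1^\vee$.

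Twisting \eqref{key} by $(\omega\nu)^{-1}$ and applying $m$, we find $m(\pi^2\nu^{-1})=1$, that is, $\pi=\nu\pi^\vee$. So $\Pi=\omega\nu\Pi^\vee$, and it follows that $\sigma_i=\omega\nu\sigma_i^\vee$ for $i=1,2$.

\medskip

\emph{Step 4: The contradiction.}

By Step 3 and two applications of Theorem \ref{known}(iv), we may pass to a tower over which $\sigma_1=\xi_1\xi_2$ and $\sigma_2=\xi_3\xi_4$. By Lemma \ref{orth}, no $\xi_j$ is a twist of $\tau$, and
\[
\ip{\sigma_1\tau}{\sigma_1\tau}=\ip{\sigma_2\tau}{\sigma_2\tau}=1.
\]
Multiply \eqref{key} by $(\omega\nu)^{-1}\tau\tau^\vee=(\omega\nu)^{-1}(1+A)$. By Step 3 and the identity $A^2-1=A+B$, the result is
\begin{align*}
(\sigma_1\tau)(\sigma_2\tau)^\vee=(\sigma_2\tau)(\sigma_1\tau)^\vee
={}&\Pi\Pi^\vee+(A+B)(1+\nu^{-1}\varphi)\\
&-(\omega\nu)^{-1}(1+A)(\Lambda^2\sigma_1+\Lambda^2\sigma_2).
\end{align*}
The three terms on the right lie in $\RR$. On the first $m$ is at least $2$, and on the second it is non-negative. On the third it is zero: $\Lambda^2\sigma_1+\Lambda^2\sigma_2$ is a sum of twists of the four cusp forms $\Ad(\xi_j)$, and by Lemma \ref{gl2}(i) none of these is a twist of $A$. Thus $\ip{\sigma_1\tau}{\sigma_2\tau}\geq2$.

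For $x=(\sigma_1-\sigma_2)\tau\in\RR$ we now have $xx^\vee\in\RR$ and
\[
\ip xx\leq1+1-2\cdot2<0.
\]
This contradicts Lemma \ref{pos}.
\end{proof}

\section{Proof of Theorem A, Part \#3}

It remains to consider the forms $\tau$ attached to a dihedral, tetrahedral or octahedral representation $r$, and then to prove the converse.

\begin{proposition}\label{dihedral}
If $\tau$ is dihedral and $\Pi=\pi\tau$ is Eisensteinian, then \textnormal{(b)} holds.
\end{proposition}

\begin{proof}
Let $\tau=I_K^F(\chi_0)$, where $K/F$ is quadratic with character $\delta$ and automorphism $\theta$. Put $\mu=\chi_0^\theta/\chi_0\neq1$. Then $A=\delta+I_K^F(\mu)$, and
\[
2\leq\ip\Pi\Pi=1+\ip{\pi\pi^\vee}{A}=1+\ip\pi{\pi\delta}+\ip{\pi_K}{\pi_K\mu}.
\]
If $\pi\delta=\pi$, then (b) holds with $L=K$. If $\mu^2=1$, then $A$ is a sum of three quadratic self-twists of $\tau$. One of them fixes $\pi$, and we may use it as $\delta$. In the remaining case $\pi_K$ is cuspidal and fixed by $\mu$, which has order $4$. Let $K_1\subset M$ be the extensions of $K$ cut out by $\mu^2$ and $\mu$, let $g$ generate $\Gal(K_1/K)$, and put $\epsilon=\mu_{K_1}$. Then $\pi_K=I_{K_1}^K(\xi)$ and $\pi_{K_1}=\xi+\xi^g$.

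We claim that $\xi\epsilon=\xi$. If not, $\xi^g=\xi\epsilon$. Then $(\Lambda^2\pi)_{K_1}=2\omega_\xi+\epsilon\xi^2$ contains the $g$-invariant character $\epsilon\omega_\xi$ exactly once. By Theorem \ref{known}(iii), an invariant character can only come from a character in $\Lambda^2\pi_K$. As $\Lambda^2\pi_K$ is fixed by $\mu^2$, its characters occur in pairs with the same base change. So the multiplicity is even, and the claim follows.

Thus $\pi_K=I_M^K(\lambda)$, and $\pi_M$ is the sum of the four distinct conjugates of the character $\lambda$. The projective image $\Gal(M/F)$ of $r$, which is dihedral of order $8$, permutes them. The stabilizer of $\lambda$ has order $2$ and meets $\Gal(M/K)$ trivially. Let $L$ be its fixed field. Then $r|_{W_L}$ is reducible, and $\lambda=\chi_M$ for a character $\chi$ of $L$. Since $L$ is reached by two quadratic extensions, $I_L^F(\chi)$ is automorphic. Its base change to $K$ is $\pi_K$, by Mackey's formula. Hence $\pi$ is $I_L^F(\chi)$ or $I_L^F(\chi\delta_L)$.
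\end{proof}

Let $M/F$ be an $A_4$-extension and $L$ a quartic subextension. Call a character $\chi$ of $L$ \emph{regular} if $\chi_M$ is not fixed by $\Gal(M/F)$. By Lemma \ref{quartic} of the Appendix, $I_L^F(\chi)$ is a cusp form exactly when $\chi$ is regular, and it then determines $\chi$.

If $\Gal(M/F)$ is the projective image of $r$, then $r|_{W_L}=\chi_1\oplus\chi_2$ with $\chi_1\neq\chi_2$. As $r|_{W_M}$ is scalar, $\chi_{1,M}=\chi_{2,M}$ is Galois invariant. So for regular $\chi$,
\begin{equation}\label{tet}
I_L^F(\chi)\,\tau=I_L^F(\chi\chi_1)+I_L^F(\chi\chi_2)
\end{equation}
is a sum of two cusp forms of degree $4$.

\begin{proposition}\label{tetra}
Let $(\pi,\tau)$ be balanced, with $r$ of projective image $\Gal(M/F)\simeq A_4$. Then $\pi=I_L^F(\chi)$ for a regular character $\chi$ of a quartic subextension $L$. In particular \textnormal{(b)} holds.
\end{proposition}

\begin{proof}
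Let $E$ be the cubic subextension. The forms $\pi_E,\sigma_{1,E},\sigma_{2,E}$ are cuspidal, and $A_E$ is the sum of the non-trivial characters $\eta_1,\eta_2,\eta_3$ of $\Gal(M/E)$. So
\[
2\leq\ip{\Pi_E}{\Pi_E}=1+\sum_i\ip{\pi_E}{\pi_E\eta_i}.
\]
The $\eta_i$ are conjugate over $F$, so all three fix $\pi_E$. Therefore $\ip{\Pi_E}{\Pi_E}=4$ and $\Pi_E=2\sigma_{1,E}$.

Let $K/E$ be cut out by $\eta_1$, with automorphism $\theta$, and let $\epsilon=\eta_{2,K}$, which cuts out $M/K$. Then $\pi_E=I_K^E(\xi)$ and $\pi_K=\xi+\xi^\theta$, while $\tau_K=\kappa+\kappa\epsilon$ with $\kappa^\theta=\kappa\epsilon$. If $\xi\epsilon\neq\xi$, then $\xi^\theta=\xi\epsilon$, and $\kappa\xi$ is a $\theta$-invariant summand of degree $2$ of $\sigma_{1,K}$. Theorem \ref{known}(iii) rules this out. So $\xi\epsilon=\xi$, and $\pi_E=I_M^E(\lambda)$ for a character $\lambda$.

The group $\Gal(M/F)$ permutes the four distinct summands of $\pi_M$ transitively. Hence the stabilizer of $\lambda$ has order $3$, and $\lambda=\chi_M$ for a regular character $\chi$ of its fixed field $L$. The cusp forms $\pi$ and $I_L^F(\chi)$ have the same base change to $E$. They differ by a twist, which can be absorbed in $\chi$.
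\end{proof}

\begin{proposition}\label{octa}
There is no balanced pair with $\tau$ octahedral.
\end{proposition}

\begin{proof}
Let $\Gal(M/F)\simeq S_4$ be the projective image of $r$, and $K$ the quadratic subextension. If $(\pi,\tau)$ is balanced, so is $(\pi_K,\tau_K)$, by Lemma \ref{persist}, and $\tau_K$ is tetrahedral. By Proposition \ref{tetra} and \eqref{tet} we may write
\[
\pi_K=I_L^K(\chi),\qquad\sigma_{1,K}=I_L^K(\chi\chi_1).
\]
Let $\theta\in W_F$ map to a transposition normalizing $\Gal(M/L)$. It acts on $L$ and fixes $\pi_K$ and $\sigma_{1,K}$. A regular character is determined by its induction, so $\theta$ fixes $\chi$ and $\chi\chi_1$, and hence $\chi_1$. Then $r(\theta)$ preserves both eigenlines of $r(W_L)$. This is impossible, because $\theta$ and $\Gal(M/L)$ generate the non-abelian subgroup $S_3$ of the projective image.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
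By Propositions \ref{descent}, \ref{general} and \ref{dihedral}--\ref{octa}, if $\pi\tau$ is Eisensteinian then (a) or (b) holds.

Suppose conversely that (a) holds. The right sides of
\[
(\xi\tau)\tau=\omega\xi+\xi\,\sym^2(\tau),\qquad\sym^3(\tau)\,\tau=\omega\,\sym^2(\tau)+\sym^4(\tau)
\]
are automorphic. So $\pi\tau$ is Eisensteinian, with a summand of degree less than $4$. Its type has no part equal to $1$. If $\tau$ is not dihedral, no sub-sum of the parts equals $4$, by Lemma \ref{halves}. This leaves $(2,6)$, $(3,5)$ and $(2,3,3)$.

Suppose that (b) holds, with $r|_{W_L}=\chi_1\oplus\chi_2$. Then $\pi\tau=I_L^F(U\chi_1)+I_L^F(U\chi_2)$. If $L$ is reached by one or two quadratic extensions, both terms are automorphic, and $\tau$ is dihedral by Lemma \ref{gl2}(iv). Otherwise $L/F$ is quartic with no intermediate field. Since $r$ is irreducible, the maximal subgroup $W_L$ must contain the kernel of the projectivization of $r$. So the projective image $G$ acts primitively on four points, and maps onto $A_4$ or $S_4$. It thus has no abelian subgroup of index $2$. Hence $r$ is not induced, and $G$ is one of $A_4,S_4,A_5$ (\cite{Ta}, section 2.2). The image of $W_L$ is cyclic of index $4$, which forces $G=A_4$. Now $U$ is regular because $\pi$ is cuspidal, and \eqref{tet} shows that $\pi\tau$ is Eisensteinian of type $(4,4)$.

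Finally, suppose that some automorphic representation of $\GL_8(\A_F)$ has the family $\pi\tau$. By \cite{La} it is a constituent of a representation induced from forms $z_i\otimes|\det|^{t_i}$, with the $z_i$ unitary cuspidal, the $t_i$ real, and $\sum t_i\deg z_i=0$. It remains to show that all $t_i$ vanish, which we do as in \cite{KSh1}. If they do not, there is an $\varepsilon>0$ such that for almost all $v$, one of $\pi_v,\tau_v$ has a parameter of absolute value at least $q_v^\varepsilon$. By Cauchy's bound for the roots of a polynomial, $|p_1(x_v)|\geq q_v^\varepsilon-1$ for one of the finitely many families $x=\Lambda^j\pi,\Lambda^j\tau$. These are all automorphic, so each series $\sum_v|p_1(x_v)|^2q_v^{-1-\varepsilon}$ converges. This is a contradiction. Hence the representation is cuspidal unless $\pi\tau$ is Eisensteinian.
\end{proof}

\section{Proof of Theorem B}

Suppose first that (a) holds, and put $u=\deg U$, so that $n=(k+1)u$. Consider chains of cusp forms $z_0=U,z_1,\dots,z_j$ in which $z_{i+1}$ is a summand of $\tau z_i$ different from $\omega z_{i-1}$. We have $\deg z_1\leq2u$ and, by \eqref{rec}, $\deg z_{i+1}+\deg z_{i-1}\leq2\deg z_i$. So $\deg z_j\leq(j+1)u$ for $j\leq k$, and the products needed along the way are automorphic. By induction, for $j\le k$ the family $U\tau^j$ is a sum of twists of ends of chains of length at most $j$.

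Now $\pi$ is an integral combination of twists of these families. So it is a twist of the end of a chain, whose length must be $k$ since $\deg\pi=(k+1)u$. By \eqref{rec}, $\pi\tau$ contains a twist of $z_{k-1}$, and is Eisensteinian.

For the converse it suffices, by Proposition \ref{descent}, to show that $(\pi,\tau)$ cannot be balanced. Assume that it is.

\begin{lemma}\label{bounded}
For every $k$, the family $\pi\tau^k$ is a sum of cusp forms of degree at most $n$. If $n$ is odd, there are cusp forms $x_i$ $(i\in\Z)$ of degree $n$ with $x_0=\pi$ and $\tau x_i=x_{i+1}+\omega x_{i-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of cusp forms $\sigma$ of degree $n$ such that $\tau\sigma$ has a summand of degree $n$. It contains $\pi$ and is stable under twisting. Let $\sigma\in\mathcal C$. By \eqref{rec}, $\tau z$ contains $\omega\sigma$ for every summand $z$ of $\tau\sigma$. So $\deg z\geq n/2$, and $\tau\sigma$ has type $(n,n)$ or $(n,n/2,n/2)$. Its summands of degree $n$ lie in $\mathcal C$, and those of degree $n/2$ satisfy $\tau z=\omega\sigma\in\mathcal C$. The first assertion follows by induction. For odd $n$ only the type $(n,n)$ occurs, and \eqref{rec} lets us continue the pair $x_0=\pi$, $x_1=\sigma_1$ in both directions.
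\end{proof}

\emph{Case} (i). At the Steinberg place, the parameter of $\pi\tau^n$ contains an irreducible representation of ${\rm SL}(2,\C)$ of dimension at least $n+1$. This is impossible for a sum of cusp forms of degree at most $n$.

\medskip

\emph{Case} (ii). Let $\pi$ and $\tau$ be unramified at $v$, with $\tau_v=\{\alpha,\beta\}$. By the local compatibility, all the $x_i$ are unramified at $v$. Their parameters $X_i\in\Z[\C^\times]$ have non-negative coefficients and satisfy $X_{i+1}-\alpha X_i=\beta(X_i-\alpha X_{i-1})$. So
\[
\beta\cdot\beta^{-i-1}X_{i+1}=\alpha\cdot\beta^{-i}X_i+(X_1-\alpha X_0)\qquad(i\in\Z).
\]
Let $Q$ be the coefficientwise minimum of the $\beta^{-i}X_i$ over $i\in\Z$. It is a sub-multiset of $X_0$, and taking the minimum on both sides gives
\[
X_1=\alpha(X_0-Q)+\beta Q.
\]
Put $\chi=\omega_{x_1}/\omega_{x_0}$. Taking determinants, we see that $\chi_v=\alpha^{n-d}\beta^d$ with $d=\deg Q$. So $\chi_v$ is one of the parameters of $\sym^n(\tau_v)$. As this holds for almost all $v$,
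\[
\sum_{j=0}^{n+1}(-1)^j\chi^{n+1-j}\,\Lambda^j\sym^n(\tau)=0.
\]
Now $\Lambda^j\sym^n(\tau)$ is a sum of twists of cusp forms $\sym^l(\tau)$ with $l\leq j(n+1-j)$, and the top value of $l$ occurs exactly once. Write $n+1=2h$. The maximum $h^2$ of $j(n+1-j)$ is attained only at $j=h$. So a twist of $\sym^{h^2}(\tau)$ has coefficient $\pm1$ in the relation, against the linear independence of cusp forms.

\medskip

\emph{Case} (iii). Put $k=n^2$ and $x=\pi\,\sym^k(\tau)$. By Lemma \ref{bounded}, $x=\sum e_iz_i$ with $e_i\in\Z$ and the $z_i$ distinct cusp forms of degree at most $n$. Comparing degrees,
\[
\ip xx=\sum e_i^2\geq\sum|e_i|\geq k+1.
\]
On the other hand $xx^\vee=\pi\pi^\vee y$, where
\[
y=\sym^k(\tau)\,\sym^k(\tau)^\vee=\sum_{j=0}^k\omega^{-j}\sym^{2j}(\tau)
\]
is a sum of distinct cusp forms. If $\pi\pi^\vee$ is automorphic, it has at most $n^2$ summands, and so $\ip xx\leq n^2$. If $\pi$ is tempered outside $S$, the series in the proof of Lemma \ref{pos} shows that $\log L^S(s,xx^\vee)\leq n^2\log L^S(s,y)$ for real $s>1$. Since $m(y)=1$, again $\ip xx\leq n^2$. Either way we have a contradiction, and Theorem \ref{B} is proved. \qed

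\section{Proof of Theorem C}

Let $F$ be a global function field, and fix $\overline\Q_\ell\simeq\C$ with $\ell$ different from the characteristic. By L.~Lafforgue (\cite{Laf}, Th\'eor\`emes VI.9 and VI.10), the cusp forms of degree $n$ over $F$ correspond to the irreducible $n$-dimensional $\ell$-adic representations of $W_F$ which are unramified almost everywhere and pure of weight $0$. Satake parameters match Frobenius eigenvalues. The same holds over finite extensions of $F$.

Let $V,W$ correspond to $\pi,\tau$. As $V\otimes W$ is semisimple, $\pi\tau$ is automorphic, and it is cuspidal exactly when $V\otimes W$ is irreducible. Conditions (a) and (b) each make $V\otimes W$ reducible, by the Clebsch--Gordan rule and the projection formula. The proof of Proposition \ref{descent} applies as it stands, with $\dim{\rm Hom}$ as the pairing. So it is enough to show that a balanced pair satisfies (b). This is given by the following lemma for $G=W_F$, since the subgroup $H$ it provides is closed of finite index, and so is of the form $W_L$.

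\begin{lemma}
Let $V,W$ be finite-dimensional irreducible complex representations of a group $G$, with $\dim W=2$. Suppose that $V\otimes W=V_1\oplus V_2$ with $\dim V_1=\dim V_2$. Then $V$ is induced from the stabilizer $H$ of a non-scalar element of ${\rm End}(W)$. In particular $W|_H$ is reducible.
\end{lemma}

\begin{proof}
Let $J$ be the $G$-endomorphism equal to $1$ on $V_1$ and $-1$ on $V_2$. Let $s_1,s_2,s_3\in{\rm End}(W)$ be Pauli matrices, so that $s_a^2=1$ and $s_1s_2=-s_2s_1=is_3$, and cyclically. Write
\[
J=X_0\otimes1+\sum_{a=1}^3X_a\otimes s_a.
\]
By Schur's lemma $X_0$ is a scalar, and it is zero because $J$ has trace zero. The equation $J^2=1$ now reads
\[
\sum_aX_a^2\otimes1+i[X_2,X_3]\otimes s_1+i[X_3,X_1]\otimes s_2+i[X_1,X_2]\otimes s_3=1.
\]
So the $X_a$ commute, and $\sum X_a^2=1$. Decompose $V$ into joint generalized eigenspaces, and write $V_s$ for the one with eigenvalues $(c_1,c_2,c_3)$, where $s=\sum c_as_a$. Each $s$ which occurs has trace $0$ and square $1$, and so is not scalar. Since $J$ is invariant, $gV_s=V_{gsg^{-1}}$ for $g\in G$. By irreducibility $G$ permutes the non-zero $V_s$ transitively, and $V$ is induced from the stabilizer of any one of them.
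\end{proof}

\section*{Appendix}
\addtocounter{section}{1}
\setcounter{theorem}{0}

Here we justify the quartic induction used in section 6. The method, which rests on Kim's exterior square, is that of Martin (\cite{Ma}), and the automorphy for general characters is due to J.~Wang (\cite{JWa}). We include a proof for completeness.

\begin{lemma}\label{quartic}
Let $M/F$ be an $A_4$-extension of number fields, $L$ a quartic subextension, and $\chi$ a character of $L$. Then $\rho=I_L^F(\chi)$ is a cusp form if and only if $\chi$ is regular. In that case $\rho$ determines $\chi$.
\end{lemma}

\begin{proof}
View $\rho$ as a representation of $W_F$. If $\chi$ is not regular, $\rho$ is scalar on $W_M$. It then gives a four-dimensional projective representation of a group of order $12<4^2$, and is reducible.

Let $\chi$ be regular, and let $E$ be the cubic subextension, cut out by $\delta$. Since $\Gal(M/L)$ is a maximal subgroup, $\chi_M$ has four distinct conjugates $\lambda_1,\dots,\lambda_4$, permuted simply transitively by $\Gal(M/E)$. So $\rho|_{W_L}$ is the sum of $\chi$ and an irreducible representation of dimension $3$. This proves the last assertion.

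By two quadratic inductions, the irreducible $\rho_E=I_M^E(\lambda_1)$ is a cusp form. Being Galois invariant, it equals $\sigma_E$ for a cusp form $\sigma$ over $F$. As $\delta^4=\delta$, we can twist $\sigma$ by a power of $\delta$ so that $\omega_\sigma=\det\rho$. We will show that $\sigma=\rho$.

The three partitions $\{ij|kl\}$ give a decomposition $\Lambda^2\rho_E=y_1+y_2+y_3$. Each term is induced from a character of a quadratic extension, and its restriction to $M$ is $\lambda_i\lambda_j+\lambda_k\lambda_l$. The terms are thus automorphic, and no two share a summand. They are permuted cyclically by $\Gal(E/F)$. So $(\Lambda^2\sigma)_E$ has no Galois invariant summand, and Theorem \ref{known}(iii) gives $\delta\,\Lambda^2\sigma=\Lambda^2\sigma$.

We need only compare $\sigma_v$ and $\rho_v$ at almost all $v$ inert in $E$. There $\rho_v=\{a\}\cup b\mu_3$, where $\mu_3$ is the group of cube roots of unity. Also $\sigma_v=\{c,b_1,b_2,b_3\}$ with $b_i^3=b^3$, and $\Lambda^2\sigma_v$ is stable under $\mu_3$. We claim that $\sigma_v$ contains $b\mu_3$. This is clear if the $b_i$ are distinct. If $b_1=b_2$, then
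\[
\Lambda^2\sigma_v=\{cb_1,\,cb_1,\,b_1b_3,\,b_1b_3,\,b_1^2,\,cb_3\}
\]
has a repeated element, and so is a single coset of $\mu_3$ taken twice. Its three elements are $cb_1$, $b_1b_3$, $b_1^2$, whence $\{c,b_3,b_1\}=b\mu_3$. This proves the claim. The remaining parameter of $\sigma_v$ equals $a$, because $\omega_\sigma=\det\rho$.
\end{proof}

\end{document}
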